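\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Op}{\mathbf{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~A}
\theoremstyle{definition}
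\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Prime divisors of subdegrees]{On the prime divisors of the subdegrees of finite primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B15, 20D06, 20E28}
\keywords{coprime subdegrees; primitive groups; binomial coefficients}

\begin{abstract}
Dolfi, Guralnick, Praeger and Spiga proved that a finite primitive permutation group cannot have three pairwise coprime non-trivial subdegrees. We show that, whenever it has two, there are primes $p$ and $q$ such that every non-trivial subdegree is divisible by $p$ or by $q$. More generally, two such primes exist for every finite primitive group, unless a point stabilizer has an alternating component of a degree $n$ for which no two primes do the same for the binomial coefficients $\binom nk$, $0<k<n$. Whether such an $n$ exists is an open question of Shareshian and Woodroofe. It would exceed $10^{15}$, and it would yield a primitive group for which two primes do not suffice.
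\end{abstract}
\maketitle

\section{Introduction}

The \emph{subdegrees} of a finite transitive permutation group are the lengths of the orbits of a point stabilizer, and those other than $1$ are called \emph{non-trivial}. Dolfi, Guralnick, Praeger and Spiga~\cite[Theorem~1.1]{DGPS2} proved that no three non-trivial subdegrees of a finite primitive group are pairwise coprime. In other words, if $a$ and $b$ are coprime non-trivial subdegrees, then each non-trivial subdegree $d$ shares a prime with $ab$. That prime is allowed to vary with $d$. We prove that two primes serve for all $d$ at once.

\begin{theorem}\label{main}
Let $G$ be a finite primitive permutation group with coprime non-trivial subdegrees $a$ and $b$. Then there are primes $p\mid a$ and $q\mid b$ such that every non-trivial subdegree of $G$ is divisible by $p$ or by $q$.
\end{theorem}

The subject goes back to Weiss, who showed in 1935 that the largest subdegree of a primitive group is coprime to no non-trivial subdegree. Neumann~\cite{Neumann} deduced that $k$ pairwise coprime non-trivial subdegrees force the rank to be at least $2^k$. Coprime pairs do occur: the non-trivial subdegrees of $J_1$ on $266$ points are $11,12,110,132$, and here one may take $p=11$ and $q=2$. It was shown in~\cite{DGPS1} that coprime pairs occur only in almost simple, product action and twisted wreath type, and Chua, Giudici and Morgan~\cite{CGM} found infinite families of the last type. To our knowledge, the theorem of~\cite{DGPS2} was the strongest general bound available. It follows from Theorem~\ref{main}, and we do not use it.

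It is natural to ask whether the coprime pair is needed in Theorem~\ref{main}. Say that a set $\pi$ of primes \emph{covers} a set $D$ of integers if each member of $D$ is divisible by a member of $\pi$. Call $D$ \emph{$2$-covered} if this holds for some $\pi$ with $|\pi|\le2$. Put
\[
\Ex=\Bigl\{n\geq 2 : \bigl\{\tbinom nk : 0<k<n\bigr\}\text{ is not $2$-covered}\Bigr\}.
\]
Shareshian and Woodroofe~\cite{SW2} asked whether $\Ex$ is empty. The set $\Ex$ contains no prime power, contains no $n\le10^{15}$ by~\cite{GSW1}, and has density zero by~\cite{Ter}. It turns out to be the only obstruction.

\begin{theorem}\label{general}
Let $G$ be a finite primitive permutation group with point stabilizer $H$. Then one of the following holds.
\begin{itemize}
\item[(i)] The set of non-trivial subdegrees of $G$ is $2$-covered.
\item[(ii)] For some $n\in\Ex$, the group $H$ has a component $L$ with $L/\Z(L)\cong\Alt(n)$, and every non-trivial subdegree is a multiple of the index of a proper subgroup of $\Alt(n)$. In this case no two non-trivial subdegrees are coprime.
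\end{itemize}
Conversely, for each $n\in\Ex$ there is a primitive group with point stabilizer $\Sym(n)$ for which~{\rm(i)} fails.
\end{theorem}

Thus~(i) holds whenever $H$ has no alternating component of degree greater than $10^{15}$. It holds for \emph{all} finite primitive groups if and only if $\Ex$ is empty. We do not settle that number-theoretic question, and none of our results depends on its answer.

Following~\cite{DGPS1}, a subgroup $H$ of a nonabelian simple group $T$ is \emph{pseudo-maximal} if $H=T\cap M$, where $M$ is a maximal subgroup, not containing $T$, of an almost simple group $A$ with socle $T$. We write $\I(X)$ for the set of indices of the proper subgroups of a group $X$. Most of the work lies in the next result.

\begin{thmA}
Let $T$ be a transitive nonabelian simple permutation group whose point stabilizer $H$ is pseudo-maximal. Then either the set of non-trivial subdegrees of $T$ is $2$-covered, or $H$ has a component $L$ such that every non-trivial subdegree is a multiple of a member of $\I(L/\Z(L))$.
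\end{thmA}

Section~\ref{emb} produces normal subgroups of a stabilizer that fix only one point. Section~\ref{aux} turns these into criteria for Theorem~A, and deduces Theorems~\ref{main} and~\ref{general} from it. Sections~\ref{alt}--\ref{spor} prove Theorem~A for the alternating, classical, exceptional and sporadic groups, using the Classification of Finite Simple Groups and the published descriptions of maximal subgroups.

The reduction to pseudo-maximal subgroups, the use of normal subgroups with a single fixed point, and the use of Sylow normalizers all come from~\cite{DGPS1,DGPS2}. The additional ingredients are the generation theorems of~\cite{SW1,SW2,GSW2}, a uniform choice of normal subgroup (Lemma~\ref{residual}), and a different treatment of imprimitive classical subgroups (Proposition~\ref{wreath}).

We record two consequences. The first excludes all odd cycles, where~\cite{DGPS2} excludes triangles.

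\begin{corollary}
For a finite primitive group, the graph on the non-trivial subdegrees in which coprime subdegrees are adjacent is bipartite.
\end{corollary}
\begin{proof}
If there is an edge, take $p,q$ from Theorem~\ref{main} and separate the multiples of $p$ from the other subdegrees, which are multiples of $q$.
\end{proof}

The second sharpens the application to fields in~\cite{DGPS2}.

\begin{corollary}
Let $k[\theta]/k$ be a separable extension that is not Galois and has no proper intermediate field. Factor the minimal polynomial of $\theta$ into irreducibles over $k[\theta]$ as $(x-\theta)g_1\cdots g_r$. If two of the $g_i$ have coprime degrees, then the set of degrees of the $g_i$ is $2$-covered.
\end{corollary}
\begin{proof}
The Galois group of the polynomial is primitive and not regular on the roots. The degrees of the $g_i$ are its non-trivial subdegrees.
\end{proof}

\section{Embedding results}\label{emb}

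All groups are finite. We write $\E(X)$, $\F(X)$ and $\F^*(X)$ for the product of the components, the Fitting subgroup and the generalized Fitting subgroup of $X$. A quasisimple group $L$ has \emph{type} $L/\Z(L)$. A group is \emph{homogeneous of type $S$} if it is a central product of one or more quasisimple groups of type $S$.

Let $G$ be transitive and $H=G_\omega$. We call $N\unlhd H$ \emph{isolating} if $\omega$ is its only fixed point.

\begin{lemma}\label{isol}
Let $N\unlhd H$.
\begin{itemize}
\item[(a)] If $N$ is isolating, then every non-trivial subdegree of $G$ is a multiple of a member of $\I(N)$.
\item[(b)] If $\N_G(N)=H$ and $H$ contains no other $G$-conjugate of $N$, then $N$ is isolating.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), note that $|N:N_\alpha|$ divides $|\alpha^H|$ for each point $\alpha$. For (b), if $N$ fixes $\omega^g$ then $N^{g^{-1}}\le H$, so $g\in\N_G(N)=H$.
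\end{proof}

\begin{lemma}\label{indices}
Let $R$ be a normal $r$-subgroup of $N$, where $r$ is a prime, and let $N/R$ be homogeneous of type $S$. Let $d\in\I(N)$. Then either $d$ is a multiple of a member of $\I(S)$, or $R\neq1$ and $r\mid d$.
\end{lemma}
\begin{proof}
Write $d=|N:X|$. If $R\not\le X$, then $|R:R\cap X|$ is a non-trivial power of $r$ dividing $d$. So we may assume that $R=1$. Some component $L$ of $N$ is not contained in $X$, and $|L:L\cap X|$ divides $d$. As $L$ is perfect, $(L\cap X)\Z(L)\ne L$, and the index of this subgroup in $L$ lies in $\I(S)$.
\end{proof}

\begin{lemma}\label{residual}
Let $R$ be a soluble normal subgroup of an insoluble group $H$, put $\overline H=H/R$, and suppose that $\overline H/\E(\overline H)$ is soluble. Let $S$ be a nonabelian composition factor of $H$ of largest order. Then $H$ has a characteristic subgroup $N$ such that $NR/R$ is the product of the components of $\overline H$ of type $S$, and no other subgroup of $H$ is isomorphic to $N$.
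\end{lemma}
\begin{proof}
The class $\mathcal X$ of groups with no section isomorphic to $S$ is closed under subgroups, quotients and extensions. Let $N$ be the smallest normal subgroup of $H$ with $H/N\in\mathcal X$. Closure under extensions shows that $N$ has no non-trivial quotient in $\mathcal X$. So every subgroup of $H$ isomorphic to $N$ has trivial image in $H/N$, and hence equals $N$.

Let $Y$ be the product of the components of $\overline H$ of type $S$. The nonabelian composition factors of $\overline H/Y$ have order at most $|S|$ and are not isomorphic to $S$. Thus $\overline H/Y\in\mathcal X$ and $NR/R\le Y$. Since $Y$ has no non-trivial quotient in $\mathcal X$, equality holds.
\end{proof}

The next lemma is from~\cite[Section~2]{DGPS2}. We give a shorter proof.

\begin{lemma}\label{homog}
If $E=\E(H)$ is homogeneous and $\Cen_H(E)$ is soluble, then no other subgroup of $H$ is isomorphic to $E$.
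\end{lemma}
\begin{proof}
Let $L_1,\dots,L_\ell$ be the components of $H$, of type $S$, and let $K$ be the kernel of the action of $H$ on them. The group $K/E\Cen_H(E)$ embeds in $\mathrm{Out}(S)^\ell$, so $K/E$ is soluble.

Let $E\cong F\le H$, and let $F_1,\dots,F_\ell$ be the components of $F$. Suppose that exactly $a$ of them are not contained in $K$, and that the orbits of $F$ on $\{L_1,\dots,L_\ell\}$ have lengths $n_1,\dots,n_t$. Choose a prime $s\ge5$ dividing $|S|$. Then $s^a$ divides $|FK/K|$, which divides $n_1!\cdots n_t!$. Hence $a\le(\ell-t)/4$.

Each $F_i\le K$ is perfect, so it lies in $E$. Its projection to $L_j/\Z(L_j)$ is trivial or surjective. The $L_j$ for which it is surjective form a non-empty $F$-invariant set. Different $F_i$ give disjoint sets, because they commute. So $\ell-a\le t$. The two inequalities force $t=\ell$ and $a=0$, whence $F\le E$.
\end{proof}

We also need a classical observation; see~\cite[Theorem~3.7]{Wie}.

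\begin{lemma}\label{sylow}
Let $G$ be transitive and let $P$ be a Sylow $r$-subgroup of $H=G_\omega$. If $\N_G(P)\le H$, then $r$ divides every non-trivial subdegree.
\end{lemma}
\begin{proof}
If $P$ fixes $\omega^g$, then $P^{g^{-1}h}=P$ for some $h\in H$, by Sylow's theorem. So $g\in H$, and $P$ fixes only $\omega$. Every $H$-orbit of length prime to $r$ contains a fixed point of $P$.
\end{proof}

\section{Auxiliary lemmas}\label{aux}

For a prime $r$, call a simple group $S$ \emph{$r$-good} if $\{r,s\}$ covers $\I(S)$ for some prime $s$. Equivalently, any Sylow $r$-subgroup and any Sylow $s$-subgroup generate $S$.

\begin{lemma}\label{good}
\begin{itemize}
\item[(a)] The sporadic simple groups and the simple groups of Lie type, including $\Alt(5)$, $\Alt(6)$ and $\Alt(8)$, are $2$-good.
\item[(b)] A simple group of Lie type in characteristic $r$ is $r$-good.
\item[(c)] The groups $\Alt(5)$, $M_{11}$ and $M_{12}$ are $3$-good.
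\item[(d)] If $n\ge5$ and $n\notin\Ex$, then $\I(\Alt(n))$ is $2$-covered.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is~\cite[Lemma~3.17(3)]{SW1}, which builds on work of Damian and Lucchini; for the Tits group one can take $s=13$. For odd $r$, part (b) is contained in~\cite[Proposition~1.5]{GSW2} and the remark on $\PSp_4(3)$ following it. For (c), take $s=5,11,11$ respectively and use~\cite{ATLAS}. Part (d) is~\cite[Theorem~1.3 and Proposition~1.4]{SW2}.
\end{proof}

The following fact can also be extracted from the list of coprime factorizations in~\cite{DGPS1}.

\begin{lemma}\label{altcoprime}
If $n\ge9$ is not a prime power, then no two members of $\I(\Alt(n))$ are coprime.
\end{lemma}
\begin{proof}
Suppose that $X$ and $Y$ are maximal subgroups of coprime indices, so that $\Alt(n)=XY$. By Jordan's theorems, every prime at most $n-3$ divides the index of every primitive proper subgroup~\cite[Lemma~4.2]{SW2}. By Bertrand's postulate there is a prime in $(n/2,n-3]$, and it divides the index of every transitive proper subgroup. So we may assume that $X$ is the stabilizer of a $k$-set, with $1\le k\le n/2$. Then $Y$ is transitive on $k$-sets, and hence on points.

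Since $k\binom nk=n\binom{n-1}{k-1}$, some prime divisor of $n$ divides $|\Alt(n):X|$. This prime is at most $n/2$, so $Y$ is imprimitive. An imprimitive group is not transitive on $k$-sets when $2\le k\le n/2$. Hence $X$ has index $n$, and $Y$ has index $y=n!/(b!^{\,t}\,t!)$, where $n=bt$ and $b,t>1$.

As $n$ is not a prime power, there is a prime $r\mid t$ such that $b$ is not a power of $r$. Let $\sigma$ denote the digit sum in base $r$. Legendre's formula and the inequality $\sigma(bt)\le\sigma(b)\sigma(t)$ give
\[
(r-1)v_r(y)=t(\sigma(b)-1)+\sigma(t)-\sigma(bt)\ge(t-\sigma(t))(\sigma(b)-1)>0.
\]
So $r$ divides both indices, a contradiction.
\end{proof}

\begin{lemma}\label{normalizers}
\begin{itemize}
\item[(a)] Let $T$ be $\PSL_n(q)$ or $\PSU_n(q)$ with $n\ge5$, or $\POm^\pm_{2t}(q)$ with $t\ge5$, or one of $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$. Suppose that $(q,e)\ne(2,1),(3,1),(2,6)$. Then the normalizer in $T$ of a non-trivial Sylow $\Phi_e$-torus of the underlying algebraic group contains the normalizer of a Sylow subgroup of $T$.
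\item[(b)] The Sylow $2$-subgroups of $E_7(3)$, $E_8(3)$, $M_{23}$, $McL$ and $Fi_{23}$ are self-normalizing.
\end{itemize}
\end{lemma}
\begin{proof}
For a prime $r\nmid q$, let $e_r(q)$ be the order of $q$ modulo $r$ if $r$ is odd, and modulo $4$ if $r=2$. There is a prime $r$ with $e_r(q)=e$. For $e\ge3$ this is Zsigmondy's theorem. For $e\le2$ it holds because $\Phi_e(q)\ge3$ is divisible by $4$ or by an odd prime. By Malle~\cite[Theorems~5.14 and~5.19]{Malle}, the normalizer of a Sylow $\Phi_{e_r(q)}$-torus contains a Sylow $r$-normalizer, with exceptions only in the groups $\SL_3$, $\mathrm{SU}_3$, $G_2$ and $\Sp_{2m}$ ($m\ge1$). This gives (a). Part (b) is contained in~\cite[Corollary]{Ko}.
\end{proof}

From now on, $T$, $A$, $M$ and $H=T\cap M$ are as in Theorem~A and the definition preceding it. A non-trivial proper subgroup of $T$ is not normal in $A$. So the maximality of $M$ gives
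\begin{equation}\label{star}
\N_T(X)=H\quad\text{whenever } 1\ne X\le H \text{ and } X\unlhd M.
\end{equation}
In particular, this applies to the non-trivial characteristic subgroups of $H$.

\begin{proposition}\label{criteria}
The conclusion of Theorem~A holds in each of the following cases.
\begin{itemize}
\item[(C1)] $|H|$ has at most two prime divisors, or $H$ has a non-trivial normal Sylow subgroup. This holds whenever $|H:\F(H)|$ has at most two prime divisors.
\item[(C2)] $H$ contains the normalizer of a Sylow subgroup of $T$.
\item[(C3)] $\F^*(H)$ is a non-trivial $r$-group with cyclic centre, for a prime $r$.
\item[(C4)] $\E(H)\ne1$, and either $H/\E(H)$ is soluble, or $\E(H)$ is homogeneous with soluble centralizer in $H$.
\item[(C5)] For some prime $r$, the group $\overline H=H/\Op_r(H)$ is insoluble, $\overline H/\E(\overline H)$ is soluble, and a nonabelian composition factor $S$ of largest order is $r$-good.
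\end{itemize}
\end{proposition}
\begin{proof}
Every subdegree divides $|H|$. So (C1) and (C2) follow from~\eqref{star} and Lemma~\ref{sylow}. For the last sentence of (C1), note that a prime dividing $|H|$ but not $|H:\F(H)|$ gives a normal Sylow subgroup.

In (C3), let $P$ be a Sylow $r$-subgroup of $H$. Then $\Z(P)\le\Cen_H(\F^*(H))=\Z(\F^*(H))$. So $\Z(P)$ has a unique subgroup $X$ of order $r$, and $X$ is characteristic in both $P$ and $H$. Thus $\N_T(P)\le\N_T(X)=H$, and Lemma~\ref{sylow} applies.

In (C4), Lemma~\ref{residual} with $R=1$, or Lemma~\ref{homog}, gives a characteristic homogeneous subgroup $N$ that is isomorphic to no other subgroup of $H$. By~\eqref{star} and Lemma~\ref{isol}(b), $N$ is isolating. Lemmas~\ref{isol}(a) and~\ref{indices} now give the second alternative of Theorem~A.

In (C5), take $N$ from Lemma~\ref{residual} with $R=\Op_r(H)$. Again $N$ is isolating. Hence every non-trivial subdegree is a multiple of $r$ or of a member of $\I(S)$. As $S$ is $r$-good, two primes suffice.
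\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}, assuming Theorem~A]
Let $G$ be primitive on $\Omega$, and in this proof write $H=G_\omega$. We may assume that $H\neq1$. We first show that $G$ satisfies the conclusion of Theorem~A.

Suppose that $G$ has a regular normal subgroup $K$, and let $N$ be a minimal normal subgroup of $H$. Then $\Cen_K(N)$ is a proper $H$-invariant subgroup of $K$, so it is trivial because $H$ is maximal. Thus $N$ is isolating. It is a group of prime power order or a direct product of isomorphic nonabelian simple groups, so Lemmas~\ref{isol} and~\ref{indices} apply.

Otherwise, by the O'Nan--Scott theorem~\cite{LPS}, the socle is $K=T^k$ with $T$ nonabelian simple, $K_\omega\ne1$, and there are two possibilities. In the diagonal case, $K_\omega$ is a direct product of copies of $T$. It is isolating by Lemma~\ref{isol}(b), since $\N_G(K_\omega)=H$ and $K\cap H=K_\omega$. We conclude as before.

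In the other case, $K$ acts coordinatewise on $\Omega=\Delta^k$ with $k\geq1$, and $T$ is transitive on $\Delta$ with pseudo-maximal stabilizer $T_\delta\neq 1$. Take $\omega=(\delta,\dots,\delta)$. If $\alpha=(\delta_1,\dots,\delta_k)\ne\omega$, then $|\alpha^H|$ is a multiple of $\prod_i|\delta_i^{T_\delta}|$. By~\eqref{star}, $T_\delta$ fixes only $\delta$, so some factor is a non-trivial subdegree of $T$. The components of $T_\delta$ give components of $H$. So the conclusion of Theorem~A passes from $T$ to $G$.

Now suppose that (i) of Theorem~\ref{general} fails. Then $H$ has a component of some type $S$ such that every non-trivial subdegree is a multiple of a member of $\I(S)$, and $\I(S)$ is not $2$-covered. By Lemma~\ref{good}(a) and (d), $S\cong\Alt(n)$ with $n\in\Ex$. Lemma~\ref{altcoprime} completes the proof of (ii). Theorem~\ref{main} follows: its hypothesis excludes (ii), and of two primes covering $\{a,b\}$, one divides $a$ and the other divides $b$.

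For the converse, let $n\in\Ex$, choose a prime $r>n$, and let $W$ be the space of vectors in $\mathbb F_r^{\,n}$ with coordinate sum zero. Then $\Sym(n)$ is faithful and irreducible on $W$, so $W\rtimes\Sym(n)$ is primitive on $W$. For $0<k<n$, a vector with $k$ entries $n-k$ and $n-k$ entries $-k$ lies in a suborbit of length $\binom nk$. So (i) fails.
\end{proof}

\section{Alternating groups}\label{alt}

\begin{proof}[Proof of Theorem~A for the alternating groups]
Let $T=\Alt(n)$. A proper subgroup of $\Alt(6)$ is isomorphic to $\Alt(5)$ or has order with at most two prime divisors, so (C4) or (C1) applies when $n=6$. We may therefore assume that $n\neq6$ and $A\le\Sym(n)$.

If $M$ is intransitive, then $H=(\Sym(k)\times\Sym(n-k))\cap T$. This is a $\{2,3\}$-group or satisfies (C4).

If $M$ is imprimitive, then $H$ is the stabilizer of a partition into $t$ blocks of size $k$. Suppose that $k\ge3$. A $3$-cycle in $H$ is supported in one block, so the $3$-cycles of $H$ generate $N=\Alt(k)^t$. Any conjugate of $N$ inside $H$ is generated by $3$-cycles, and so equals $N$. Hence $N$ is isolating. It is a $\{2,3\}$-group or is homogeneous, and Lemmas~\ref{isol} and~\ref{indices} apply.

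Suppose that $k=2$, and let $N$ be the kernel of $H$ on the blocks. Any other partition into pairs has a part $\{a,c\}$, where $\{a,b\}$ and $\{c,d\}$ are different blocks. If $\{e,f\}$ is a third block, then $(a\,b)(e\,f)\in N$ maps $\{a,c\}$ to $\{b,c\}$, and so moves that partition. Thus the $2$-group $N$ is isolating, and all non-trivial subdegrees are even.

Finally let $M$ be primitive. If its socle is nonabelian, then the socle is homogeneous, lies in $H$ and has trivial centralizer, so (C4) holds. Otherwise $H=\mathrm{AGL}_d(r)\cap T$ with $r$ prime. If $d=1$ or $(d,r)=(2,3)$, then (C1) holds. In the other cases (C5) holds with $S=\PSL_d(r)$, by Lemma~\ref{good}(b).
\end{proof}

\section{Classical groups}\label{classical}

Let $T$ be any simple group of Lie type in characteristic $p$. If $\Op_p(H)\ne1$, then $H=\N_T(\Op_p(H))$ is parabolic by the Borel--Tits theorem, so (C2) holds. In this section and the next we therefore assume that $\Op_p(H)=1$.

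Here $T$ is one of $\PSL_n(q)$ ($n\ge2$), $\PSU_n(q)$ ($n\ge3$), $\PSp_n(q)$ ($n\ge4$) and $\POm_n^\varepsilon(q)$ ($n\ge7$), and is not an alternating group. Let $V$ be the natural module. For $X\le T$, write $\widehat X$ for its preimage in $\SL(V)$, $\mathrm{SU}(V)$, $\Sp(V)$ or $\Omega(V)$. In the linear case, every invertible linear map counts as an isometry. By~\cite[Section~2.9]{KL}, the soluble isometry groups of non-degenerate spaces are
\begin{gather}
\GL_1(q),\quad\GU_1(q),\quad\OO_1(q),\quad\OO_2^\pm(q),\label{list1}\\
\GL_2(q),\ \GU_2(q),\ \Sp_2(q),\ \OO_4^+(q)\ \ (q\le3),\qquad\GU_3(2),\quad\OO_3(3).\label{list2}
\end{gather}
The groups in~\eqref{list2} are irreducible nonabelian $\{2,3\}$-groups. For every insoluble isometry group $I$, the group $\E(I)$ is homogeneous and $I/\E(I)$ is soluble.

One family needs a geometric argument.

\begin{proposition}\label{wreath}
Let $M$ be a $\C_2$-subgroup of type $I\wr\Sym(t)$, with $I$ soluble and $t\ge5$. Then the conclusion of Theorem~A holds.
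\end{proposition}
\begin{proof}
The group $H$ is the stabilizer of a decomposition $\D=\{V_1,\dots,V_t\}$ of $V$ into isometric summands with isometry group $I$. We identify the points with the $T$-images of $\D$. Let $R$ be the kernel of $H$ on $\D$. Then $R\unlhd M$ and $H/R\ge\Alt(t)$.

We first dispose of three possibilities. If $I=\GL_1(2)$, then $H\cong\Sym(t)$ and (C4) holds. If $I=\OO_2^+(2)$, then $1\ne R\le\Op_2(H)$, against our assumption. If $I=\OO_2^+(3)$, then each $V_i$ has an orthogonal basis $u_i,v_i$ of norms $1,-1$, and $\widehat R$ consists of the sign changes of these vectors that lie in $\widehat T$. The $3$-cycle on $u_1,u_2,u_3$ lies in $\widehat T$ and normalizes $\widehat R$, but does not preserve $\D$. This contradicts~\eqref{star}.

\smallskip\noindent\textsc{Case 1: }$I=\GU_1(q)$ or $\OO_2^-(q)$, or $I=\GL_1(q)$ or $\OO_2^+(q)$ with $q\ge4$.

The decomposition determines a maximal torus of the algebraic group, acting on each summand. Its order polynomial is a power of $\Phi_e$, with $e=2$ for the first two types and $e=1$ for the last two. So it is a Sylow $\Phi_e$-torus. Its normalizer permutes the weight spaces and, in the orthogonal case, the pairs of opposite weight spaces. Hence it preserves $\D$. Lemma~\ref{normalizers}(a) gives (C2).

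\smallskip\noindent\textsc{Case 2: }$I=\GL_1(3)$ or $\OO_1(q)$.

Here $t=n$. Write $V_i=\langle e_i\rangle$. The group $\widehat R$ consists of the changes of sign of an even number of the $e_i$. Choose an odd prime $s$ dividing $n(n-1)$. We claim that $\{2,s\}$ covers the non-trivial subdegrees.

Suppose that $\D'\ne\D$ lies in a suborbit of length prime to $2s$. Then the normal $2$-subgroup $R$ fixes $\D'$. Consider a line of $\D'$ whose support in the basis $(e_i)$ has size $k$. Its images under $\widehat R$ belong to $\D'$, so they are independent, and they lie in a $k$-dimensional space. There are $2^{k-1}$ of them if $k<n$, and at least $2^{n-2}>n$ if $k=n$. Therefore $k\le2$.

A line of $\D'$ with support $\{i,j\}$ spans $V_i\oplus V_j$ together with one of its $\widehat R$-images. By independence, the supports of size $2$ are pairwise disjoint. There is at least one, since $\D'\ne\D$. So $H_{\D'}$ preserves a non-empty set of disjoint pairs in $\{1,\dots,n\}$.

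An $s$-cycle preserving this set of pairs moves no paired point. Otherwise it also moves the partner, and its support, which is a single orbit of odd size, is a union of pairs. But the image of $H_{\D'}$ in $\Sym(n)$ contains a Sylow $s$-subgroup. It therefore contains $s$-cycles whose supports together miss at most one point, because $n\equiv0$ or $1\pmod s$. This is a contradiction.

\smallskip\noindent\textsc{Case 3: }$I$ is in~\eqref{list2}.

We claim that $\{2,3\}$ covers the non-trivial subdegrees. Suppose that $\D^g=\{W_1,\dots,W_t\}$ lies in a suborbit of length prime to $6$, and put $Y=R^g$. The group $H\cap H^g$ has index prime to $6$ in both $H$ and $H^g$, so it contains the $\{2,3\}$-groups $R$ and $Y$. Thus $R$ and $Y$ normalize each other, and $Y$ permutes the $V_i$. It suffices to show that $Y$ fixes every $V_i$. For then $Y=R$, and $g\in H$ by~\eqref{star}.

Suppose that $y\in\widehat Y$ moves $V_1$, and write $i^y$ for the induced action on indices. For an isometry $a$ of $V_1$ and $k\ne1$, there is $x_k(a)\in\widehat R$ acting as $a$ on $V_1$ and trivially on each $V_j$ with $j\ne1,k$. Indeed, take the commutator of $a^{-1}$ with an isometry interchanging $V_1$ and $V_k$.

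Put $X=\widehat R\cap\widehat Y$, and choose $k$ with $k\ne1\ne k^y$. The element $c=[x_k(a),y]$ lies in $X$. It acts as $a^{-1}$ on $V_1$, and trivially on each $V_j$ with $j\notin\{1,k,1^y,k^y\}$. In particular, $X$ is irreducible on $V_1$. Since $t\ge5$, there is an index $l$ outside this set. For an isometry $b$ of $V_1$, the element $z=[c,x_l(b)]\in X$ acts as $[a^{-1},b]$ on $V_1$ and trivially on all other summands. As $I$ is nonabelian, we can choose $a,b$ with $z\ne1$.

Each $W_j$ is $X$-invariant, and $z$ is non-trivial on one of them. For this $j$ we have $0\ne[W_j,z]\le W_j\cap V_1$. Irreducibility and a comparison of dimensions give $V_1=W_j$. But $y$ fixes $W_j$, a contradiction.
\end{proof}

\begin{example}
Two primes can be necessary in Case~2. Let $n\ge15$ with $n\equiv3\pmod4$, and let $p\equiv1\pmod{16n}$ be prime. Then $T=\Omega_n(p)$ is primitive on the images of an orthonormal frame $\D=\{\langle e_i\rangle\}$, with stabilizer $H=2^{n-1}.\Sym(n)$; see~\cite[Table~3.5.D]{KL}.

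The rotation of order $8$ taking $e_1,e_2$ to $(e_1+e_2)/\sqrt2$, $(e_2-e_1)/\sqrt2$ is a square in $\mathrm{SO}_2(p)$, so it lies in $T$. It moves $\D$ into a suborbit of odd length $\binom n2$, on which $R$ acts trivially. Since $n$ is a square modulo $p$, the product of the reflections in $e_1$ and in $\sum e_i$ also lies in $T$. It moves $\D$ to a different frame, which is fixed by $-1$ and by all permutation matrices. This gives a non-trivial subdegree dividing $2^{n-1}$.

In particular $R$ is not isolating here, contrary to Proposition~5.4 in the arXiv version of~\cite{DGPS2}. This is why Case~2 is treated separately.
\end{example}

\begin{proof}[Proof of Theorem~A for the classical groups]
Assume first that $A$ involves neither the exceptional graph automorphisms of $\PSp_4(2^f)$ nor triality for $\POm_8^+(q)$. By Aschbacher's theorem~\cite[Theorem~1.2.1]{KL}, $M$ lies in one of the classes $\C_1,\dots,\C_8,\mathcal S$. We read the structure of $H$ from~\cite[Chapter~4]{KL}.

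\smallskip\noindent\textsc{Classes $\C_1,\C_3,\C_4,\C_5,\C_8$.} Recall that $H$ is not parabolic. It is built from one or two classical groups, with soluble quotient. If one of these is insoluble, then $\E(H)\neq1$ and $H/\E(H)$ is soluble, so (C4) holds. Otherwise, by~\eqref{list1} and~\eqref{list2}, either $H$ is a $\{2,3\}$-group, or $n$ is prime and $M$ is of type $\GL_1(q^n)$ or $\GU_1(q^n)$. In the latter case $H$ has a cyclic normal subgroup of index $n$. So (C1) holds.

\smallskip\noindent\textsc{Class $\C_2$.} For the types $\GL_{n/2}(q).2$, $\GL_{n/2}(q^2).2$ and $\OO_{n/2}(q)^2$, the group $H$ satisfies (C4) or is a $\{2,3\}$-group. Consider the type $I\wr\Sym(t)$. If $I$ is insoluble, then $\E(H)$ is homogeneous. Its centralizer fixes every summand and is soluble, so (C4) holds. If $I$ is soluble and $t\le4$, then $H/\F(H)$ is a $\{2,3\}$-group, so (C1) holds. The remaining case is Proposition~\ref{wreath}.

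\smallskip\noindent\textsc{Class $\C_6$.} Here $n=r^m$ with $r$ prime. If $H$ is soluble, it is a $\{2,3\}$-group. Otherwise $H/\Op_r(H)$ has a quasisimple normal subgroup of index at most $2$, of type $\PSp_{2m}(r)'$ or $\Omega^\pm_{2m}(2)$. So (C5) holds by Lemma~\ref{good}(a) and (b).

\smallskip\noindent\textsc{Classes $\C_7$ and $\mathcal S$.} By the definitions of these classes, $\E(H)$ is homogeneous with soluble centralizer. So (C4) holds.

\smallskip
For the two excluded situations we use the complete lists in~\cite[Tables~8.14 and~8.50]{BHR}, due to Aschbacher and Kleidman. In these lists, a soluble non-parabolic $H$ has $H/\F(H)$ a $\{2,3\}$-group, so (C1) holds. An insoluble non-parabolic $H$ satisfies (C4), except for $2^3.2^6.\PSL_3(2)$ and $2^6.\Alt(8)$ in $\POm_8^+(p)$, which satisfy (C5) with $r=2$.
\end{proof}

\section{Exceptional groups of Lie type}

\begin{proof}[Proof of Theorem~A for the exceptional groups]
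The groups $G_2(2)'$ and ${}^2G_2(3)'$ are classical, and ${}^2F_4(2)'$ is treated in Section~\ref{spor}. For the others, recall that $\Op_p(H)=1$. By Liebeck and Seitz~\cite[Theorem~2]{LS}, one of the following five cases occurs.

\smallskip\noindent\textsc{(1) $\F^*(M)$ is a direct product of at most three nonabelian simple groups.} Then $H/\E(H)$ is soluble and (C4) holds.

\smallskip\noindent\textsc{(2) $M$ is the centralizer of a field, graph or graph-field automorphism of prime order.} By~\cite[Chapter~4]{GLS}, either $H$ has a component with soluble quotient, or $H$ is ${}^2B_2(2)=5{:}4$ or $\mathrm{PGU}_3(2)$. So (C4) or (C1) holds.

\smallskip\noindent\textsc{(3) $M$ is one of the local subgroups in~\cite[Table~1]{CLSS}.} Then either (C4) holds, or $H$ is one of
\[
2^3.\SL_3(2),\quad3^3.\SL_3(3),\quad3^{3+3}.\SL_3(3),\quad5^3.\SL_3(5),\quad2^{5+10}.\SL_5(2).
\]
These five satisfy (C5), by Lemma~\ref{good}(b).

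\smallskip\noindent\textsc{(4) $M$ normalizes a reductive subgroup of maximal rank that is not a torus}, as in~\cite[Table~5.1]{LSS}. Then $H$ has a normal central product of groups of Lie type and a torus. The quotient is soluble, except for the types $A_1(q)^7.\PSL_3(2)$ in $E_7(q)$ and $A_1(q)^8.\mathrm{AGL}_3(2)$ in $E_8(q)$, where $q\ge3$. Outside these two types, $H$ satisfies (C4) or is a $\{2,3\}$-group.

For these two types with $q\ge4$, the group $\E(H)$ is homogeneous with soluble centralizer, so (C4) holds. For $q=3$, the $2$-parts of $|H|$ and $|T|$ agree, being $2^{23}$ for $E_7(3)$ and $2^{30}$ for $E_8(3)$. So (C2) holds by Lemma~\ref{normalizers}(b).

\smallskip\noindent\textsc{(5) $M$ normalizes a maximal torus}, as in~\cite[Table~5.2]{LSS}. If $T$ is not of type $E_6$, ${}^2E_6$, $E_7$ or $E_8$, the Weyl group is a $\{2,3\}$-group. Hence so is $H/\F(H)$, and (C1) holds. In those four types, every torus in the table is a Sylow $\Phi_e$-torus for some $e$, and the conditions in the table exclude $(q,e)=(2,1),(3,1),(2,6)$. So (C2) holds by Lemma~\ref{normalizers}(a).
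\end{proof}

\section{Sporadic groups}\label{spor}

\begin{proof}[Proof of Theorem~A for the sporadic groups]
Let $T$ be a sporadic group or ${}^2F_4(2)'$. The maximal subgroups of $A$ are listed in~\cite{ATLAS,Wilson}, the list for the Monster being completed in~\cite{DLP}. The shapes given there show the following.

If $H$ is soluble, then (C1) holds. If $\E(H)\ne1$, then $H/\E(H)$ is soluble, so (C4) holds. In every other case, $\F^*(H)=\Op_r(H)$ for some prime $r$. Criterion (C3) deals with all those for which $\Op_r(H)$ is extraspecial, and (C1) deals with $11^2{:}(5\times2.\Alt(5))$ in the Monster. For each of the rest, $\overline H=H/\Op_r(H)$ has $\overline H/\E(\overline H)$ soluble. Let $S$ be its largest nonabelian composition factor.

If $r$ is odd, the possibilities for $S$ and $T$ are those in Table~\ref{tab}. Each $S$ is $r$-good by Lemma~\ref{good}(b) and (c), so (C5) holds.

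\begin{table}[ht]
\begin{tabular}{|c|l|}\hline
$r$&$S$, followed by the groups $T$ in which it occurs\\\hline
$3$&$\Alt(5)$ ($Fi_{24}'$, $Ly$);\quad $M_{11}$ ($Suz$, $Co_3$, $Ly$, $\mathbb M$);\quad $M_{12}$ ($Co_1$);\\
&$\PSL_2(9)$ ($McL$, $Th$);\quad $\PSL_3(3)$ ($Fi_{23}$, $Fi_{24}'$, $\mathbb M$);\\
&$\PSp_4(3)$ ($Fi_{22}$);\quad $\Omega_7(3)$ ($Fi_{24}'$);\quad $\POm_8^-(3)$ ($\mathbb M$)\\\hline
$5$&$\PSL_2(5)$ ($Co_1$, $Ru$, $HN$, $Th$, $\mathbb M$);\quad $\PSL_2(25)$ ($\mathbb M$);\\
&$\PSL_3(5)$ ($Ly$, $\mathbb B$, $\mathbb M$)\\\hline
$7$&$\PSL_2(7)$ ($He$, $\mathbb M$)\\\hline
$13$&$\PSL_2(13)$ ($\mathbb M$)\\\hline
\end{tabular}
\caption{The remaining $r$-local subgroups, for $r$ odd}\label{tab}
\end{table}

If $r=2$, then $S$ is sporadic or of Lie type, and (C5) holds by Lemma~\ref{good}(a), with three exceptions. These are $H=2^4{:}\Alt(7)$ in $M_{23}$ and in $McL$, and $H=2^{6+8}{:}(\Alt(7)\times\Sym(3))$ in $Fi_{23}$. In each of them $H$ contains a Sylow $2$-subgroup of $T$, of order $2^7$, $2^7$ and $2^{18}$ respectively. So (C2) holds by Lemma~\ref{normalizers}(b).
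\end{proof}

This completes the proof of Theorem~A, and with it the proofs of Theorems~\ref{main} and~\ref{general}.

\end{document}
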